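\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\medskip}

\title{Excluding a forest: the chromatic number is nearly quadratic\\ in that of a neighbourhood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\'arf\'as showed that if a graph excludes a fixed induced path, and each of its closed neighbourhoods is $q$-colourable, then
the graph is $O(q)$-colourable. We determine, up to a polylogarithmic factor, the best bound that holds for all excluded forests.
For every forest $T$, an $n$-vertex graph with no induced copy of $T$ and with $q$-colourable closed neighbourhoods has
chromatic number $O(q^2\log^8 n)$. The implied constant is polynomial in $|T|$, and there is no hypothesis on the clique number.
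The exponent of $q$ is optimal, even for a caterpillar, and even if neighbourhoods are replaced by balls of any fixed radius.
\end{abstract}

\section{Introduction}

We work with finite simple graphs, and logarithms are to base two. A graph is {\em $H$-free} if none of its induced subgraphs is
isomorphic to $H$. We write $|G|$, $\alpha(G)$, $\omega(G)$ and $\chi(G)$ for the number of vertices, the stability number, the clique
number and the chromatic number of $G$, and $N(v)$ for the set of neighbours of a vertex $v$. For an integer $\rho\ge 1$, the
{\em $\rho$-ball} with centre $v$ is the subgraph induced on the vertices at distance at most $\rho$ from $v$, and $\chi^\rho(G)$ is the
largest chromatic number of a $\rho$-ball of $G$. Thus $\omega(G)\le\chi^1(G)\le\chi(G)$.

A recurring theme is that a graph with an excluded forest and with small neighbourhoods must fall apart. Chudnovsky, Scott, Seymour and
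Spirkl~\cite{pp1} proved that if $T$ is a forest, then every large $T$-free graph whose degrees are at most a small fraction of its order has two
disjoint sets of linear size with no edges between them. Scott, Seymour and Spirkl~\cite{pp4} proved the counterpart for bipartite graphs.
When size is measured by chromatic number, the central question is the conjecture of Gy\'arf\'as~\cite{gy75} and Sumner~\cite{sumner}.
By induction on the clique number, it is equivalent to the following.

\begin{thm}\label{GS}
{\bf Conjecture: }For every forest $T$ there is a function $f$ such that $\chi(G)\le f(\chi^1(G))$ for all $T$-free graphs $G$.
\end{thm}

For paths, the argument of Gy\'arf\'as~\cite{gy87} shows that $f$ can be linear:

\begin{thm}\label{path}
If $T$ is a path with $t$ vertices, then every $T$-free graph $G$ satisfies $\chi(G)\le t\chi^1(G)$.
\end{thm}

This is a basic tool for bounding $\chi$ by a polynomial in $\omega$; see for instance the recent theorem of Huang and Zhou~\cite{hz} on
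the seven-vertex path. So one would like to know how fast $f$ must grow for a general forest. Is it linear? Is it a polynomial, and if so,
must its degree depend on $T$?

The results known for all forests concern graphs of bounded clique number. Nguyen, Scott and Seymour~\cite{nss} proved that such graphs
satisfy $\chi(G)\le |G|^{o(1)}$ if they exclude a forest, and Bierbaumer and Buci\'c~\cite{bb} recently made the bound polylogarithmic:

\begin{thm}\label{BB}
For every tree $T$ and integer $k\ge1$ there exists $C$ such that every $T$-free graph $G$ with $|G|\ge2$ and $\omega(G)\le k$ satisfies
$\chi(G)\le C(\log |G|)^{14k}$.
\end{thm}

Their proof passes from neighbourhoods to the whole graph at the cost of a polylogarithmic factor and a factor exponential in $\omega(G)$.
Since $\omega(G)$ may equal $\chi^1(G)$, this corresponds to an exponential function $f$. We will show that, with a polylogarithmic
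factor still allowed, one quadratic function serves for all forests. Every forest is an induced subgraph of a tree with one more vertex,
so we state the result for trees.

\begin{thm}\label{main}
Let $T$ be a tree with $t\ge 2$ vertices. Every $T$-free graph $G$ with $n\ge2$ vertices satisfies
$$\chi(G)\le 2^{50}t^9(\log n)^8\,\chi^1(G)^2 .$$
It also satisfies $\chi(G)\le 2^{50}t^8(\log n)^8\,\omega(G)^{t-1}\chi^1(G)$.
\end{thm}

No such bound holds if the excluded graph has a cycle, since there are $n$-vertex graphs of any fixed girth with chromatic
number at least a positive power of $n$~\cite{erdos}.

In view of \ref{path}, one might expect the square in \ref{main} to be an artefact of the proof. It is not, and indeed \ref{path} does not
extend even to caterpillars.

\begin{thm}\label{lower}
Let $T$ be obtained from a six-vertex path by attaching four new leaves to each vertex. For all integers $q\ge2$ and $\rho\ge1$
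there is a $T$-free graph $G$ with at most $q^{6\rho+8}$ vertices, such that every $1$-ball of $G$ is perfect, and
$$\omega(G)=\chi^1(G)=q,\qquad \chi^\rho(G)\le 2q,\qquad \chi(G)\ge q^2 .$$
\end{thm}

For fixed $\rho$ these graphs have $\log|G|=O(\log q)$. Hence \ref{main} and \ref{lower} together determine the exponent:

\begin{thm}\label{exponent}
Let $\rho\ge1$ be an integer and let $c>0$. The following are equivalent:
\begin{itemize}
\item for every forest $T$ there exists $C$ such that every $T$-free graph $G$ with $|G|\ge 2$ satisfies
$\chi(G)\le C(\log|G|)^C\chi^\rho(G)^c$;
\item $c\ge2$.
\end{itemize}
\end{thm}

They also show that $T$-free graphs with perfect neighbourhoods have chromatic number $O(\omega^2\log^8n)$, and that $\omega^2$ cannot
be replaced by a smaller power. We have not been able to remove the logarithmic factor from \ref{main}, so this paper does not
prove \ref{GS}.

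The framework for the proof of \ref{main} is that of Bierbaumer and Buci\'c~\cite{bb}. They regularize the graph, use a tree-indexed random walk
to find dense blocks, thin out the blocks at random, and embed the tree with edges alternately inside and between blocks. (Dense
templates were used earlier, for trees of radius two, by Kierstead and Penrice~\cite{kp}.) Their blocks are bipartite. With
$q$-colourable neighbourhoods, thinning such blocks costs a factor $q$, and their subsequent flow argument costs the square of a Ramsey number.

To reach $q^2$ we proceed differently in two respects. First, our blocks are not bipartite, and have size comparable to the maximum degree,
so the cost of thinning is independent of $q$. A stable set is chosen in a block only when the embedding needs it. Second, a failed
embedding step yields a piece of the final stable set directly, with no flows. One factor $q$ is spent in making the pieces stable, and the other
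in removing the edges between pieces. Sections 2--4 carry this out, and section 5 proves \ref{lower}.

\section{Finding dense blocks}

Until the end of section 4, $T$ is a tree with $t\ge2$ vertices. We fix a root of $T$, and use the words ``child'', ``parent'', ``depth''
and so on accordingly. The two results of this section are variants of lemmas from~\cite{bb}; we include proofs to keep the paper self-contained.

\begin{thm}\label{spot}
Let $G$ be a non-null $T$-free graph in which all degrees lie between $\delta$ and $\Delta$, where $\delta\ge t^2$. Then some set of at most
$2\Delta$ vertices spans at least $\delta^2/(2t^2)$ edges.
\end{thm}
\Proof
For vertices $a,b$, possibly equal, let $e(a,b)$ be the number of ordered pairs in $N(a)\times N(b)$ whose terms are adjacent. If
$e(a,b)\ge\delta^2/t^2$, then $N(a)\cup N(b)$ is the set we want. Suppose that there are no such $a,b$.

Define a random map $\phi:V(T)\to V(G)$ by sending the root to an arbitrary vertex, and each other vertex to a uniformly random neighbour of
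the image of its parent, making the choices independently. Let $y,z\in V(T)$ be distinct and nonadjacent, where the depth of $z$ is at least that
of $y$. Let $p$ be the parent of $z$. Since $y$ is not a descendant of $z$, the probability that $\phi(y)=\phi(z)$ is at most $1/\delta\le t^{-2}$.

The probability that $\phi(y),\phi(z)$ are adjacent is also at most $t^{-2}$. If $y$ is a child of $p$, condition on $\phi(p)=a$; the
probability is then at most $e(a,a)/\delta^2$. Otherwise $y$ lies outside the subtree consisting of $p$ and its descendants, and in particular
$p$ has a parent $g$. Condition on the values of $\phi$ outside this subtree. Each value of the pair $(\phi(p),\phi(z))$ has probability at most
$\delta^{-2}$, so the probability in question is at most $e(\phi(g),\phi(y))/\delta^2$.

There are fewer than $t^2/2$ pairs $\{y,z\}$. Thus with positive probability $\phi$ is an isomorphism onto an induced subgraph of $G$, a
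contradiction. This establishes \ref{spot}.~\bbox

\begin{thm}\label{blocks}
Let $G$ be a $T$-free graph with $n\ge2$ vertices, and put $L=\log n$ and $\gamma=2^{-12}(tL)^{-2}$. Then $G$ has an induced subgraph $G'$ with at
least $n/2$ vertices, and with maximum degree $\Delta$ say, such that either
\begin{itemize}
\item $\Delta<16t^2L$; or
\item there are at least $n/(32L\Delta)$ pairwise disjoint subsets of $V(G')$, each with at most $2\Delta$ vertices and each spanning at least
$8\gamma\Delta^2$ edges.
\end{itemize}
\end{thm}
\Proof
Starting from $G$, repeat the following operation for as long as possible: if the current maximum degree $D$ is at least two, and fewer than
$n/(2L)$ vertices have degree more than $D/2$, delete those vertices. Each operation at least halves the maximum degree, so there are fewer than $L$
of them. The final graph $G'$ therefore has at least $n/2$ vertices. Let $\Delta$ be its maximum degree. We may assume that $\Delta\ge16t^2L$.
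Then at least $n/(2L)$ vertices of $G'$ have degree more than $\Delta/2$, so $G'$ has at least $n\Delta/(8L)$ edges.

Let $\delta=\Delta/(16L)$; thus $\delta\ge t^2$ and $\delta^2/(2t^2)=8\gamma\Delta^2$. Take a maximal family of disjoint subsets of $V(G')$, each with at most
$2\Delta$ vertices and spanning at least $8\gamma\Delta^2$ edges, and let it have $k$ members. By \ref{spot}, every non-null induced subgraph of $G'$ that
avoids these sets has a vertex of degree less than $\delta$. So at most $\delta n$ edges avoid them, and
$$\frac{n\Delta}{8L}\le 2k\Delta^2+\frac{n\Delta}{16L}.$$
Hence $k\ge n/(32L\Delta)$. This establishes \ref{blocks}.~\bbox

\section{Growing the tree}

The hypothesis on neighbourhoods is used in two different ways, and it is helpful to keep them apart. For integers $q,r\ge1$, call a graph
{\em $(q,r)$-local} if for every vertex $v$:
\begin{itemize}
\item every $X\subseteq N(v)$ has a stable subset of size at least $|X|/q$; and
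\item every set of $r$ neighbours of $v$ has a stable subset of size $t$.
\end{itemize}
This property passes to induced subgraphs. The next result is the heart of the proof.

\begin{thm}\label{grow}
Let $G$ be a non-null, $T$-free, $(q,r)$-local graph with maximum degree at most $\Delta$, and let $\gamma>0$ satisfy $\gamma\Delta\ge8qt$.
Suppose that $V(G)$ is partitioned into sets, called blocks, each of size at most $2\Delta$. Suppose also that every vertex has at least
$\gamma\Delta$ neighbours in its own block, and at most $\gamma\Delta/(2t)$ neighbours in each other block. Then there are a block $B$ and sets
$A\subseteq B\subseteq F\subseteq V(G)$ such that
\begin{itemize}
\item $A$ is stable and $|A|\ge\gamma\Delta/(8q)$;
\item $|F|\le5t\Delta$; and
\item for each $u\in A$, the set $N(u)\setminus F$ meets fewer than $r$ blocks.
\end{itemize}
\end{thm}
\Proof
Suppose that there are no such $A,B,F$. Call a vertex of $T$ {\em even} or {\em odd} according to its depth. A {\em partial embedding}
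is an isomorphism from a subtree $S$ of $T$ onto an induced subgraph of $G$, such that
\begin{itemize}
\item $S$ contains the root, and contains all children of each of its odd vertices;
\item distinct even vertices of $S$ are mapped into distinct blocks; and
\item each odd vertex of $S$ is mapped into the same block as its parent.
\end{itemize}
We identify the vertices of $S$ with their images. A partial embedding is {\em tidy} if each even vertex of $S$ has either all or none of its children
in $S$. The root alone gives a tidy partial embedding; choose one with $S$ maximal. Since $G$ is $T$-free, $S\ne T$, and so some even vertex $z$ of $S$
has children, none of them in $S$. Let $B$ be the block containing $z$. No other vertex of $S$ lies in $B$.

\step{1}{There is a stable set $A_0\subseteq B\cap N(z)$ with $|A_0|\ge\gamma\Delta/(2q)\ge4t$, such that no vertex of $S$ other than $z$ has a neighbour in $A_0$.}

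\noindent Each vertex of $S$ other than $z$ has at most $\gamma\Delta/(2t)$ neighbours in $B$. So at least $\gamma\Delta/2$ neighbours of $z$ in $B$ are adjacent to
none of them. Since $G$ is $(q,r)$-local, (1) follows.

\medskip

The set $A_0$ may be so small that a single vertex of another block is adjacent to all of it, and we must avoid such vertices. Let $Y$ be the set of
vertices with more than $|A_0|/(2t)$ neighbours in $A_0$. At most $|A_0|\Delta$ edges have an end in $A_0$, so $|Y|\le2t\Delta$. The important point is that this
bound does not involve $q$.

Among the partial embeddings obtained from $S$ by adding some children of $z$, all mapped into $A_0$, together with their children, all mapped outside $Y$,
choose one whose subtree $S'$ is maximal.

\step{2}{Every child of $z$ belongs to $S'$.}

\noindent Suppose that some child $x$ of $z$ does not. Let $A$ be the set of vertices in $A_0\setminus V(S')$ that are adjacent to no grandchild of $z$ in $S'$. As those
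grandchildren are not in $Y$,
$$|A|\ge|A_0|-t-t\cdot\frac{|A_0|}{2t}\ge\frac{|A_0|}{4}\ge\frac{\gamma\Delta}{8q}.$$
By (1), and since $A_0$ is stable, $z$ is the only neighbour in $S'$ of each vertex of $A$.

Let $F$ be the union of $Y$, all blocks that meet $V(S')$, and the sets $N(v)$ for $v\in V(S')$. Then $B\subseteq F$ and
$|F|\le2t\Delta+2t\Delta+t\Delta=5t\Delta$. By our initial supposition, there exists $u\in A$ such that $N(u)\setminus F$ meets at least $r$ blocks. Choose $r$
vertices of $N(u)\setminus F$ in distinct blocks. Some $t$ of them form a stable set $Z$.

Map $x$ to $u$, and map the children of $x$ to distinct members of $Z$. Since $Z\cap F=\emptyset$, the members of $Z$ lie in blocks disjoint from $V(S')$, have no
neighbours in $S'$, and are not in $Y$. We therefore obtain a larger partial embedding of the permitted kind, contrary to the choice of $S'$. So (2) holds.

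\medskip

By (2), the partial embedding of $S'$ is tidy, and $S'$ is larger than $S$, a contradiction. This establishes \ref{grow}.~\bbox

\section{Producing a stable set}

Now we apply \ref{grow} repeatedly, to the blocks provided by \ref{blocks}.

\begin{thm}\label{stable}
Every $T$-free $(q,r)$-local graph $G$ with $n\ge2$ vertices satisfies
$$\alpha(G)\ge\frac{n}{2^{50}t^8(\log n)^7qr}.$$
\end{thm}
\Proof
Let $L,\gamma,G',\Delta$ be as in \ref{blocks}. If $\Delta<8qt/\gamma=2^{15}t^3L^2q$, then
$$\alpha(G)\ge\frac{|G'|}{\Delta+1}\ge\frac{n}{2^{17}t^3L^2q},$$
which is enough. So we may assume that $\gamma\Delta\ge8qt$. The second outcome of \ref{blocks} then holds. Let $B_1,\ldots,B_k$ be the sets it provides,
where $k\Delta\ge n/(32L)$, and call them blocks. An edge is {\em internal} if its ends lie in the same block. For
$W\subseteq B_1\cup\cdots\cup B_k$, let $i(W)$ be the number of internal edges with both ends in $W$, and define
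$$\Phi(W)=i(W)-\gamma\Delta|W|.$$

\step{1}{There exists $W_0\subseteq B_1\cup\cdots\cup B_k$ with $\Phi(W_0)\ge k\gamma^2\Delta^2/(4t)$, such that each $v\in W_0$ has at most $\gamma\Delta/(2t)$
neighbours in $W_0\cap B$, for every block $B$ not containing $v$.}

\noindent Say that a vertex $v$ is {\em heavy} for a block $B$ if $v\notin B$ and $v$ has more than $\gamma\Delta/(2t)$ neighbours in $B$. Each vertex of $G'$ is heavy
for at most $2t/\gamma$ blocks. Select each block independently with probability $p=\gamma/(8t)$. Let $W_0$ consist of the vertices that lie in a selected block and are
heavy for no selected block. An internal edge has both ends in $W_0$ with probability at least $p(1-4tp/\gamma)=p/2$, and a vertex belongs to $W_0$ with
probability at most $p$. So the expectation of $\Phi(W_0)$ is at least
$$(p/2)\cdot8\gamma\Delta^2k-\gamma\Delta\cdot2\Delta kp=k\gamma^2\Delta^2/(4t),$$
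and (1) follows.

\medskip

Let $F_0=\emptyset$. For $j=1,2,\ldots$ in turn, choose $W_j\subseteq W_{j-1}\setminus F_{j-1}$ with $\Phi(W_j)$ maximum, and stop if $\Phi(W_j)\le0$.
Otherwise $W_j\neq\emptyset$, and every vertex of $W_j$ is incident with at least $\gamma\Delta$ internal edges within $W_j$, because deleting it does not increase $\Phi$.
Thus \ref{grow} applies to the subgraph induced on $W_j$, partitioned by its nonempty intersections with the blocks. Let $A_j$ and $F_j$ be the sets $A$ and $F$ that it gives.
The sets $W_j$ strictly decrease, so the process ends, having produced $A_1,\ldots,A_s$ say.

\step{2}{The sets $A_1,\ldots,A_s$ lie in distinct blocks, and their union has at least $\gamma^3n/(5120t^2Lq)$ vertices.}

\noindent The set $F_j$ contains every vertex of $W_j$ in the block that includes $A_j$, which gives the first assertion. Deleting a vertex lowers $\Phi$ by at most $\Delta$, so
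$\Phi(W_{j+1})\ge\Phi(W_j)-5t\Delta^2$ for $1\le j\le s$. Since $\Phi(W_1)\ge\Phi(W_0)$ and $\Phi(W_{s+1})\le0$, it follows that $s\ge k\gamma^2/(20t^2)$. Hence
$$\sum_{j=1}^s|A_j|\ge\frac{k\gamma^2}{20t^2}\cdot\frac{\gamma\Delta}{8q}\ge\frac{\gamma^3n}{5120t^2Lq},$$
and (2) holds.

\medskip

Let $u\in A_j$. The sets $A_{j+1},\ldots,A_s$ are subsets of $W_j\setminus F_j$ and lie in distinct blocks, so $u$ has neighbours in at most $r-1$ of them.
Select each of $A_1,\ldots,A_s$ independently with probability $1/r$. Keep a vertex $u\in A_j$ if $A_j$ is selected and $u$ has no neighbour in a selected set $A_h$ with $h>j$.
Since each $A_j$ is stable, the kept vertices form a stable set. Each vertex of $A_1\cup\cdots\cup A_s$ is kept with probability at least $r^{-1}(1-1/r)^{r-1}\ge1/(3r)$. By (2),
$$\alpha(G)\ge\frac{\gamma^3n}{2^{14}t^2Lqr}=\frac{n}{2^{50}t^8L^7qr}.$$
This establishes \ref{stable}.~\bbox

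\noindent{\bf Proof of \ref{main}.\ \ }
Let $q=\chi^1(G)$ and $\omega=\omega(G)$. Then $G$ is $(q,r)$-local with $r=qt$. No set $N(v)$ includes a clique of size $\omega$, and
$\binom{\omega+t-2}{t-1}\le\omega^{t-1}$; so by the Erd\H{o}s--Szekeres bound for Ramsey numbers~\cite{es}, $G$ is also $(q,r)$-local with $r=\omega^{t-1}$.

Take either value of $r$, and let $K=2^{50}t^8(\log n)^7qr$. By \ref{stable}, every non-null induced subgraph of $G$ has a stable set containing at least a fraction $1/K$
of its vertices. After $j$ such sets have been removed in succession, at most $ne^{-j/K}$ vertices remain. Therefore $\chi(G)\le K\ln n+1\le K\log n$, and both
assertions of \ref{main} follow.~\bbox

\section{A caterpillar that needs the square}

Let $q\ge2$, and let $J$ be a bipartite graph. We call the vertices on one side of $J$ {\em rows}, and those on the other side {\em columns}. Define a graph
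$G(J)$ with vertex set $E(J)\times\{1,\ldots,q\}$ as follows. A vertex $(e,c)$ has {\em base} $e$ and {\em label} $c$, and its row and column are the ends of $e$. Two
vertices with the same base are nonadjacent. Two vertices with different bases are adjacent if and only if either
\begin{itemize}
\item they have the same column (a {\em column edge}); or
\item they have the same row and different labels (a {\em row edge}).
\end{itemize}
No edge is of both kinds. Two distinct vertices in the same row are nonadjacent exactly when they agree in one of their two coordinates.

\begin{thm}\label{free}
Let $T$ be the caterpillar of \ref{lower}. Then $G(J)$ is $T$-free.
\end{thm}
\Proof
Suppose that $T$ is an induced subgraph of $G(J)$, and let $v_1,\ldots,v_6$ be the vertices of its spine, in order. Each of them has degree at least five in $T$.
The {\em row degree} and {\em column degree} of a vertex of $T$ are the numbers of row edges and of column edges of $T$ incident with it.

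\step{1}{Let $ux,uy$ be distinct column edges of $T$. Then $x,y$ have the same base. Every neighbour of $x$ in $T$ other than $u$ is joined to $x$ by a row edge,
and has the same label as $y$. Consequently, if $u$ has column degree at least three, then all column edges of $T$ at $u$ lead to leaves.}

\noindent The vertices $x,y$ are nonadjacent and have the same column, so they have the same base and different labels. A neighbour of $x$ in $T$ other than $u$
is nonadjacent to $y$, and so the second assertion follows from the definition of $G(J)$. If $uz$ is a third column edge of $T$, such a neighbour would have the labels of both $y$
and $z$, which are different. So (1) holds.

\step{2}{Let $x,u,v,y$ be the vertices, in order, of a path of $T$ made of row edges. Then $x,v$ agree in one coordinate, $u,y$ agree in that same coordinate, and $x,y$
agree in the other. Consequently, if one end of a row edge of $T$ has row degree at least three, then the other end has row degree one.}

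\noindent The four vertices lie in one row, so each of the three pairs agrees in exactly one coordinate. The coordinate for $x,y$ differs from that for $x,v$, since $v,y$ are
adjacent. It differs from that for $u,y$, since $x,u$ are adjacent. This gives the first assertion. It follows that $x$ is determined by $u,v,y$, which gives the second.
So (2) holds.

\step{3}{Some edge of the spine is a column edge.}

\noindent Suppose not. By three applications of (2), there is a coordinate in which $v_1,v_3,v_5$ all agree and $v_2,v_4,v_6$ all agree. The two common values differ,
because $v_1,v_2$ are adjacent. Since $v_1$ and $v_3$ are nonadjacent to $v_6$, they both agree with $v_6$ in the other coordinate. But then $v_1=v_3$, a contradiction. So (3) holds.

\step{4}{Each of $v_2,\ldots,v_5$ has row degree at least three.}

\noindent If not, then some $v_i$ with $2\le i\le5$ has column degree at least three. By (1), both spine edges at $v_i$ are row edges. By (2), $v_{i-1}$ and $v_{i+1}$ have row degree
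at most two, and hence column degree at least three. Repeating this argument along the spine, we find that all its edges are row edges, contrary to (3). So (4) holds.

\medskip

By (2) and (4), $v_2v_3$ and $v_3v_4$ are column edges. By (1), $v_2$ and $v_4$ have the same base, and distinct labels, say $a$ and $b$ respectively. By (1) and (4), their common row
contains three neighbours of $v_2$ in $T$ with label $b$, and a neighbour $y$ of $v_4$ in $T$ with label $a$. The first three have distinct bases, so one of them, say $x$,
has a base different from that of $y$. Then $x,y$ are adjacent in $G(J)$, although their distance in $T$ is four. This contradiction establishes \ref{free}.~\bbox

It remains to choose $J$.

\bigskip
\noindent{\bf Proof of \ref{lower}.\ \ }
Let $D=2q^5$ and $m=4qD^\rho$.

\step{1}{There is a bipartite graph $J$ with $m$ rows and $q^3m$ columns, in which every column has degree $q$ and every cycle has length at least $2\rho+4$.}

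\noindent Start with the rows alone, and add columns one at a time, keeping the degree of every row at most $2q^4$. While there are fewer than $q^3m$ columns, more than
$m/2=2qD^\rho$ rows have degree less than $2q^4$. At most $1+D+\cdots+D^\rho\le2D^\rho$ rows are within distance $2\rho$ of any given row. So we can greedily choose $q$ rows
of degree less than $2q^4$, pairwise at distance at least $2\rho+2$, and join a new column to them. This gives (1).

\medskip

Let $G=G(J)$. It is $T$-free by \ref{free}, and $|G|=q^5m\le q^{6\rho+8}$.

\step{2}{$\chi(G)\ge q^2$.}

\noindent Let $I$ be stable in $G$, and say that an edge of $J$ is {\em used} if it is the base of a member of $I$. Each column is incident with at most one used edge.
A row incident with exactly one used edge contains at most $q$ members of $I$. In a row incident with two or more used edges, all members of $I$ have the same label,
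so each of these edges is the base of only one member of $I$. Hence $|I|\le qm+q^3m$, and
$$\chi(G)\ge\frac{q^5m}{qm+q^3m}=\frac{q^4}{q^2+1}>q^2-1.$$
So (2) holds.

\step{3}{Every $1$-ball of $G$ is perfect, and $\omega(G)=\chi^1(G)=q$.}

\noindent Let $v\in V(G)$. Its neighbours in its column induce a complete $(q-1)$-partite graph. Its neighbours in its row are properly coloured by their labels, using at most $q-1$
colours. They induce the complement of the line graph of a complete bipartite graph, which is perfect by K\"onig's theorem. There are no edges between these two sets of neighbours,
and (3) follows.

\step{4}{$\chi^\rho(G)\le2q$.}

\noindent Let $v\in V(G)$, with row $a$. The vertices of $J$ within distance $\rho+1$ of $a$ induce a tree, by (1); root it at $a$. Every vertex of the $\rho$-ball with centre $v$
has its base in this tree. If the row of $e$ is the parent of its column, give $(e,c)$ the colour $c$. If the column of $e$ is the parent of its row, give all vertices with base $e$
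a single colour from $\{q+1,\ldots,2q\}$, using different colours for different such edges at the same column. Each column is incident with at most one edge of the first kind, and each row with
at most one of the second kind, so this colouring is proper. Thus (4) holds.

\medskip

Together, (2), (3) and (4) establish \ref{lower}.~\bbox

We do not know whether $\chi(G)\le C\chi^1(G)^2$ for all $T$-free graphs $G$, with $C$ depending only on the forest $T$. By \ref{lower}, this would be the best possible
form of \ref{GS} valid for all forests.

\end{document}
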